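\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newtheorem*{nota}{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
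\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ch}{char}

\title[A density theorem for proper morphisms]{A Chebotarev-type density theorem for proper morphisms and Brauer classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y\to X$ be a proper morphism to a normal projective variety of dimension $d\geq 2$ over an algebraically closed field. We prove a sharp upper bound for the dimension of the locus of prime divisors in a linear system over which $Y$ has a rational section. It follows that either all prime divisors have this property, or those that do have density at most $1/2$. As applications, we show that the divisors splitting a Brauer class of period and index $n$ on a complex variety have density $n^{2-d}$, give a quantitative form of the theorem of Graber, Harris, Mazur and Starr, and remove resolution of singularities from Holschbach's density theorem for Galois covers.
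\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a normal projective variety of dimension $d\geq 2$ over an algebraically closed field $k$, and let $Y\to X$ be a proper morphism. A subvariety $V$ of $X$ \emph{splits in $Y$} if $Y$ has a rational section over $V$. We want to know how many prime divisors of $X$ split.

For finite covers, this is the question answered by Holschbach's analogue of the Chebotarev theorem \cite{Hol10}. He measures a set of divisors by comparing its dimension with that of the ambient linear system. If $Z\to X$ is Galois with group $G$ and $Z$ has an equivariant resolution of singularities, he shows that the divisors that split in $Z/H$ have density $(G:H)^{1-d}$. His proof lifts these divisors to divisors on the cover and counts the lifts by means of volumes.

If the fibres of $Y$ have positive dimension, splitting is a Diophantine condition. It can express that a family of curves acquires a point, that a Brauer class vanishes, or that a quadratic form becomes isotropic. The lifts are then no longer divisors, and their degrees need not be bounded, even over a fixed linear system. The fundamental result here is due to Graber, Harris, Mazur and Starr \cite{GHMS05}. Over $\CC$, a very general curve of large degree splits only if $Y$ has a \emph{pseudosection}, i.e.\ a subvariety dominating $X$ with rationally connected general fibre. Otherwise the split curves lie in a countable union of proper closed subsets, whose dimension that theorem leaves open.

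In this paper, we bound the dimension of the split divisors for every proper morphism, in every characteristic. For a line bundle $M$ on $X$, let $\Spl(M)$ be the set of scheme-theoretic points of $|M|$ whose geometric divisor is integral and splits in $Y$. Fix an ample line bundle $L$ and set
\[\dens(Y)=\limsup_{m\to\infty}\frac{\dim\Spl(mL)}{\dim|mL|}.\]
For a subvariety $V$ of $X$, let $\mu(V)$ be the least degree of a closed point of the fibre of $Y$ over the generic point of $V$. Thus $V$ splits if and only if $\mu(V)=1$. For a very ample line bundle $A$, let $\mu_j(A)$ be the value of $\mu$ on the geometric generic linear section of $X$ of dimension $j$.

The idea is to argue with the closure of a family of split divisors and never to parametrize their lifts. Let $H$ be a generic hyperplane section. If a complete family has larger dimension than its restriction to $H$, then some of its members contain $H$. But a limit of split divisors that contains $H$ must contain it with multiplicity at least $\mu(H)$. So the degree of the residual divisors drops $\mu(H)$ times as fast as in a complete linear system, and the same saving recurs in each lower dimension. This leads to the following result.

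\begin{main}[\textbf{\ref{bound}}]\label{main1}
Let $A$ be very ample, let $M$ be any line bundle on $X$, and put $\delta=A^d$ and $t=M\cdot A^{d-1}$. Then
\[\dim\Spl(M)+1\ \leq\ \#\Bigl\{(a_0,\dots,a_{d-1})\in\N^d\ \Big|\ a_0+\delta\sum_{j=1}^{d-1}\mu_j(A)\,a_j\leq t\Bigr\}.\]
\end{main}

The bound depends on $Y$ only through the numbers $\mu_j(A)$, and in every dimension there are examples with equality for all large $t$ (Example \ref{sharp}). For instance, if $Y\to\PP^2$ has no section over the geometric generic line, then the split curves of degree $m$ form families of dimension at most $\lfloor m^2/4\rfloor+m$.

Let $\mu_j$ be the supremum of $\mu(V)$ over all $j$-dimensional subvarieties $V$ that meet the smooth locus of $X$, defined over arbitrary algebraically closed extensions of $k$.

\begin{main}[\textbf{\ref{density}}, \textbf{\ref{gap}}]\label{main2}
We have
\[\dens(Y)\leq\frac{1}{\mu_1\mu_2\cdots\mu_{d-1}}.\]
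In particular, either every prime divisor splits in $Y$, or $\dens(Y)\leq 1/2$. If $k=\CC$ and $Y$ has no pseudosection, then $\dens(Y)\leq 2^{1-d}$.
\end{main}

Both constants are optimal. In fact, the inequality gives the exact density in several basic cases. Write $K$ for the function field of $X$ and $Y_K$ for the generic fibre.

\begin{main}[\textbf{\ref{covers}--\ref{curves}}]\label{main3}
\leavevmode
\begin{enumerate}[(a)]
\item If $Y_K$ is the spectrum of a separable field extension of degree $n$, then $\dens(Y)=n^{1-d}$.
\item If $k=\CC$ and $Y_K$ is a Severi--Brauer variety with class $\alpha$, then
\[\ind(\alpha)^{2-d}\leq\dens(Y)\leq\per(\alpha)^{2-d}.\]
So the density is $n^{2-d}$ if period and index both equal $n$.
\item Let $\ch k\neq2$ and $1\leq i<d$. If $Y_K$ is the quadric of an $i$-fold Pfister form that stays anisotropic on some $i$-dimensional subvariety, then $\dens(Y)=2^{i-d}$.
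\item Let $k=\CC$, and let $Y_K$ be a smooth geometrically connected curve whose closed points have least degree $n$. If every $K$-rational divisor class of degree $b$ with $0<b<n$ contains a $K$-rational divisor, then $\dens(Y)=n^{1-d}$.
\end{enumerate}
\end{main}

Part (a) is essentially Holschbach's theorem, without the hypothesis on resolution. Parts (b) and (c) show that the number $1$ in his exponent is a cohomological degree. We do not obtain a formula for the density of an arbitrary $Y$. The inequality of Theorem \ref{main2} can be strict: Proposition \ref{tensor} computes the density for a class of division algebras where this happens.

Several ingredients have precedents. Lehmann \cite{Leh17}, extending work of Eisenbud and Harris \cite{EH92}, bounds the dimension of families of cycles by restricting them to a hyperplane. The specialization of sections and the degeneration of complete intersections to a given subvariety appear, for curves, in \cite[\S 2]{GHMS05}. Our lower bounds use the parameter count of Tsen and Lang \cite{Lan52}; for norm forms, this amounts to Holschbach's push-forward construction. The new point is that the forced multiplicities turn the restriction argument into a sharp bound.

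\medskip
\noindent\textbf{Structure of this paper.} Section \ref{secspec} studies the behaviour of splitting under specialization. Theorem \ref{main1} is proved in Section \ref{secmain}. In Section \ref{secforms} we construct large families of split divisors, and Section \ref{secasy} combines the two bounds to give Theorems \ref{main2} and \ref{main3}. Section \ref{secapp} treats decomposition groups, Galois cohomology, tensor products of symbol algebras and a theorem of Bauer type.

\begin{nota}
Varieties are integral, and $\N$ contains $0$. The letters $\Omega,\Omega'$ denote algebraically closed extensions of $k$. Line bundles are written additively. We regard a linear system $|M|$ as a scheme, and $D_\tau$ is the divisor over $\overline{\kappa(\tau)}$ given by a point $\tau\in|M|$. The dimension of a set of points is the largest dimension of their closures, and $\dim\emptyset=-1$. We put $\min\emptyset=\infty$, $1/\infty=0$ and $0\cdot\infty=0$.

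We use Bertini's theorem in the following form (\cite[Th\'eor\`eme 6.3]{Jou83}). Given an unramified morphism from a variety of dimension $d$ over $\Omega$ to a projective space, the preimage of the geometric generic linear subspace of any codimension less than $d$ is integral.
\end{nota}

\section{Splitting and Specialization}\label{secspec}

Only three formal properties of splitting enter the upper bound. We isolate them so that cohomology classes can be treated at the same time.

\subsection{Basic properties}

\begin{dfn}
A \emph{splitting condition} on $X$ is a class of $k$-morphisms $\Spec F\to X$, with $F$ a field, that has the properties below. For a morphism in this class, we call $F$ \emph{split}.
\begin{enumerate}[(S1)]
\item Every extension of a split field is split.
\item If $F$ is split and lies over $x\in X$, then $F$ has a split subfield that is finitely generated over $\kappa(x)$.
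\item If $R$ is a discrete valuation ring with a $k$-morphism $\Spec R\to X$ and its fraction field is split, then its residue field is split.
\end{enumerate}
\end{dfn}

\begin{ex}\label{conditions}
(a) For a proper morphism $Y\to X$, call $F$ split if $\Spec F\to X$ lifts to $Y$. Then (S3) is the valuative criterion.

(b) Let $U\subset X$ be dense and open, let $\ell\neq\ch k$ be prime, and let $\alpha$ be a class in the \'etale cohomology group $H^i(U,\Z/\ell)$. Call $F$ split if it lies over $X\setminus U$, or if it lies over $U$ and $\alpha_F=0$. Property (S2) holds because cohomology commutes with filtered unions of fields. Property (S3) holds because the cohomology of a complete discrete valuation ring equals that of its residue field and injects into that of its fraction field (\cite[II, Appendix]{Ser97}).
\end{ex}

From now on we fix a splitting condition. The notation $\Spl(M)$ and $\dens$ refers to it.

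\begin{dfn}
Let $w$ be a point of an $X$-scheme $W$. Denote by $\Sigma(w)\subset\N$ the additive monoid generated by the degrees of the finite split extensions of $\kappa(w)$, and by $\mu(w)$ its least positive element. If $W$ is integral with generic point $w$, we put $\mu(W)=\mu(w)$.

For Noetherian $W$ and $a\geq1$, we say that $a[W]$ is \emph{admissible} if
\[a\cdot\len\OO_{W,w}\in\Sigma(w)\]
for every generic point $w$ of $W$. For $a=1$, we just call $W$ admissible.
\end{dfn}

An integral scheme is admissible if and only if its function field is split.

\begin{lemma}\label{basechange}
Let $W$ be an $X$-scheme of finite type over a field $E\supset k$, and let $E'|E$ be a field extension.
\begin{enumerate}[(a)]
\item If $a[W]$ is admissible, so is $a[W_{E'}]$.
\item If $a[W_{E'}]$ is admissible, so is $a[W_{E_1}]$ for some finitely generated subextension $E_1|E$.
\end{enumerate}
\end{lemma}

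\begin{proof}
(a) Let $w'$ be a generic point of $W_{E'}$, with image $w$, and put $B=\OO_{W_{E'},w'}\otimes_{\OO_{W,w}}\kappa(w)$. By flatness, $\len\OO_{W_{E'},w'}=\len\OO_{W,w}\cdot\len B$. If $F|\kappa(w)$ is split of degree $f$, then $C=F\otimes_{\kappa(w)}B$ is free of rank $f$ over $B$. Hence
\[f\cdot\len B=\sum_{\fn\in\Spec C}\len(C_\fn)\,[\kappa(\fn):\kappa(w')].\]
Every $\kappa(\fn)$ contains $F$, so this number lies in $\Sigma(w')$. Since $a\cdot\len\OO_{W,w}$ is a sum of such degrees $f$, the claim follows.

(b) Choose $E_1$ so that each reduced irreducible component $W'_i$ of $W_{E'}$ is the base change of a reduced component $W_i$ of $W_{E_1}$. The multiplicities of $W_i$ and $W_i'$ then agree. Admissibility is witnessed by finitely many split extensions $F$ of the fields $E'(W'_i)$. After enlarging $E_1$, each of them has the form $F_1\otimes_{E_1(W_i)}E'(W'_i)$ for an extension $F_1|E_1(W_i)$ of the same degree. As $E_1$ grows, the fields $F_1$ exhaust $F$, so they are eventually split by (S2) and (S1).
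\end{proof}

The next lemma is the source of the multiplicities.

\begin{lemma}\label{cut}
Let $W$ be an $X$-scheme of finite type over a field, and let $w\in W$ be a point whose local ring $O$ has dimension one. Let $h$ be a non-zero-divisor in the maximal ideal of $O$. If $a[\Spec O]$ is admissible, then $a\cdot\len(O/hO)\in\Sigma(w)$.
\end{lemma}

\begin{proof}
By \cite[Lemma A.2.7]{Ful98},
\[\len(O/hO)=\sum_{\fp\text{ minimal}}\len(O_\fp)\cdot\len\bigl(O/(\fp,h)\bigr).\]
So it suffices to show that $f\cdot\len(O/(\fp,h))\in\Sigma(w)$ whenever $F|\kappa(\fp)$ is split of degree $f$. The integral closure $O'$ of $O/\fp$ in $F$ is a finite torsion-free module of rank $f$. The same lemma of \cite{Ful98} gives
\[f\cdot\len\bigl(O/(\fp,h)\bigr)=\len_O(O'/hO')=\sum_{\fn}\ord_\fn(h)\,[\kappa(\fn):\kappa(w)],\]
where $\fn$ runs through the maximal ideals of $O'$. Each $O'_\fn$ is a discrete valuation ring with fraction field $F$, so $\kappa(\fn)$ is split by (S3).
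\end{proof}

\subsection{Families and hyperplane sections}

\begin{prop}\label{special}
Let $S$ be a variety over $\Omega$, and let $W$ be an $X$-scheme that is flat and of finite type over $S$. If $a[W_{\bar\eta}]$ is admissible for the generic point $\eta$ of $S$, then $a[W_{\bar s}]$ is admissible for every $s\in S$. Here $W_{\bar s}$ is the fibre over $\overline{\kappa(s)}$.
\end{prop}

\begin{proof}
Following a saturated chain of specializations from $\eta$ to $s$, we may assume that $s$ has codimension one. By Lemma \ref{basechange}(b), $a[W_E]$ is admissible for a finite extension $E|\kappa(\eta)$. Let $S'$ be the normalization of $S$ in $E$, let $s'\in S'$ lie over $s$, and let $h$ be a uniformizer at $s'$.

Let $w$ be a generic point of the fibre $W_{s'}$. By flatness, the local ring of $W_{S'}$ at $w$ has dimension one, $h$ is a non-zero-divisor in it, and its minimal primes are generic points of $W_E$. Lemma \ref{cut} shows that $a[W_{s'}]$ is admissible. Now apply Lemma \ref{basechange}(a).
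\end{proof}

\begin{cor}\label{invariance}
Let $W$ be an $X$-scheme of finite type over $\Omega$, and let $\Omega\subset\Omega'$. Then $a[W]$ is admissible if and only if $a[W_{\Omega'}]$ is. In particular, $\mu(W)=\mu(W_{\Omega'})$ for integral $W$.
\end{cor}

\begin{proof}
One direction is Lemma \ref{basechange}(a). For the other, descend to a finitely generated field $\Omega(S)$ by Lemma \ref{basechange}(b), and apply Proposition \ref{special} to $W\times S$ and a closed point of $S$.
\end{proof}

\begin{rem}\label{uncountable}
Suppose that $k$ is uncountable and the condition comes from a proper morphism $Y\to X$. Then $\dim\Spl(M)$ is the largest dimension of a locally closed subvariety $T\subset|M|$ all of whose $k$-points are split prime divisors. Indeed, by Proposition \ref{special}, the closure of a point of $\Spl(M)$ has a dense open subset of this kind. Conversely, given $T$, define all data over a countable algebraically closed field $k_0$, choose a $k$-point of $T$ that is generic over $k_0$, and apply Corollary \ref{invariance} over $k_0$.
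\end{rem}

\begin{lemma}\label{restrict}
Let $V$ be a subvariety of $X_\Omega$, and let $H\subset V$ be an integral Cartier divisor. If $D$ is an admissible effective Cartier divisor on $V$ that does not contain $H$, then the scheme $D\cap H$ is admissible.
\end{lemma}

\begin{proof}
Let $h$ and $s$ be local equations of $H$ and $D$ at a generic point $w$ of $D\cap H$. Since $H$ is integral, $(h,s)$ is a regular sequence in $\OO_{V,w}$, and hence so is $(s,h)$. Apply Lemma \ref{cut} to $O=\OO_{D,w}$.
\end{proof}

\section{The Main Theorem}\label{secmain}

Fix a very ample line bundle $A$ on $X$ and put $\delta=A^d$. For $1\leq j\leq d$, a \emph{generic section} of dimension $j$ is the intersection in $X_\Omega$ of $d-j$ members of $|A|$ that together define a point over the generic point of the $k$-variety $|A|^{d-j}$. It is integral by Bertini's theorem. By Corollary \ref{invariance}, all generic sections of dimension $j$ have the same value of $\mu$, which we denote by $\mu_j(A)$. For $t\in\Z$, put
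\[N_j(t)=\#\Bigl\{(a_0,\dots,a_{j-1})\in\N^j\ \Big|\ a_0+\delta\sum_{i=1}^{j-1}\mu_i(A)\,a_i\leq t\Bigr\}.\]
Distinguishing the cases $a_{j-1}=0$ and $a_{j-1}>0$, we get for $j\geq2$
\begin{equation}\label{recursion}
N_j(t)=N_{j-1}(t)+N_j\bigl(t-\delta\mu_{j-1}(A)\bigr),
\end{equation}
where the last term is zero if $\mu_{j-1}(A)=\infty$.

For a line bundle $M$ on a generic section $V$, let $\Adm(M)$ be the set of $\tau\in|M|$ for which $D_\tau$ is admissible. The universal divisor is flat over $|M|$, so $\Adm(M)$ is stable under specialization by Proposition \ref{special}. For $V=X$, it contains $\Spl(M)$.

\begin{theo}\label{bound}
Let $V$ be a generic section of dimension $j$, let $M$ be a line bundle on $V$, and put $t=M\cdot A^{j-1}$. Then
\[\dim\Adm(M)+1\leq N_j(t).\]
\end{theo}

The case $j=d$ gives Theorem \ref{main1}.

\subsection{Proof of the bound}

\begin{proof}[Proof of Theorem \ref{bound}]
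We use induction on $j$ and, for fixed $j$, on $t$. If $t<0$, then $|M|$ is empty. If $j=1$ and $t\geq0$, then $h^0(V,M)\leq t+1=N_1(t)$. So let $j\geq2$ and $t\geq0$.

Let $T\subset\Adm(M)$ be the closure of a point. After extending $\Omega$, which is harmless by Lemma \ref{basechange}, we can choose a section $h$ of $A$ whose divisor $H$ on $V$ is a generic section of dimension $j-1$. Let $\Lambda\subset|M|$ be the linear subspace of divisors containing $H$. Restriction to $H$ is a linear projection
\[\rho:|M|\setminus\Lambda\longrightarrow|M_H|,\qquad M_H=M|_H.\]
Let $T_1$ be the closure of $\rho(T\setminus\Lambda)$, and put $r=\dim T_1\geq-1$. By Lemma \ref{restrict} and Corollary \ref{invariance}, $T_1\subset\Adm(M_H)$. The induction on $j$ gives
\begin{equation}\label{first}
r+1\leq N_{j-1}(t).
\end{equation}

There are $r+1$ linear forms on $H^0(H,M_H)$ without a common zero on $T_1$. Their pull-backs cut out exactly $T\cap\Lambda$ on the projective variety $T$. Therefore
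\begin{equation}\label{second}
\dim T+1\leq(r+1)+\bigl(\dim(T\cap\Lambda)+1\bigr).
\end{equation}
This includes the case $T\cap\Lambda=\emptyset$, in which we are done by \eqref{first} and \eqref{recursion}.

Otherwise, let $T_2$ be a component of $T\cap\Lambda$ of maximal dimension, with generic point $\tau$. Let $a\geq1$ be the multiplicity of $H$ in $D_\tau$. Since $D_\tau$ is admissible,
\[a\geq\mu\bigl(H_{\overline{\kappa(\tau)}}\bigr)=\mu_{j-1}(A).\]
As $H$ is an integral Cartier divisor, an equation of $D_\tau$ is divisible by $h^a$. Multiplication by $h^a$ embeds $|M-aA|$ as a linear subspace of $|M|$. This subspace contains $\tau$, and hence $T_2$. The residual divisor $D_\tau-aH$ is admissible, because its components are the other components of $D_\tau$ with unchanged multiplicities. Its degree is $t-a\delta$, so the induction on $t$ yields
\begin{equation}\label{third}
\dim T_2+1\leq N_j(t-a\delta)\leq N_j\bigl(t-\delta\mu_{j-1}(A)\bigr).
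\end{equation}
Inserting \eqref{first} and \eqref{third} into \eqref{second} and using \eqref{recursion}, we obtain $\dim T+1\leq N_j(t)$.
\end{proof}

\subsection{Behaviour of the numbers $\mu_j(A)$}

To apply the theorem, we need lower bounds for $\mu_j(A)$. A single subvariety is enough to provide one. The \'etale morphism in the next lemma will be an open immersion, except in Subsection \ref{secbauer}.

\begin{lemma}\label{witness}
Let $U'$ be a smooth variety with an \'etale morphism to $X$. Let $V'\subset U'_\Omega$ be a subvariety of dimension $j$ with $1\leq j<d$, and let $v\in X_\Omega$ be the image of its generic point. Assume that sections of $A$ generate the maximal ideal at $v$. Then the preimage $W'$ in $U'$ of a generic section of dimension $j$ is integral, and $\mu(W')\geq\mu(V')$.
\end{lemma}

\begin{proof}
Integrality follows from Bertini's theorem. Choose $d-j$ sections of $A$ that form a regular system of parameters at $v$, and hence also at the generic point $v'$ of $V'$. They define a point $s$ of $S=|A|_\Omega^{d-j}$. The universal intersection in $U'_\Omega\times S$ is flat over $S$ at $(v',s)$, since its equations form a regular sequence on the fibre. Let $W$ be its flat locus, which is open.

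The geometric generic fibre of $W$ is a dense open subset of a scheme $W'$ as in the statement, and $V'$ gives a component of $W_s$ of multiplicity one. If $a=\mu(W')$ is finite, Proposition \ref{special} shows that $a\in\Sigma(v')$.
\end{proof}

\begin{cor}\label{mu}
We have $\mu_1(A)\leq\dots\leq\mu_d(A)=\mu(X)$. Moreover,
\[\lim_{e\to\infty}\mu_j(eL)=\mu_j\qquad(1\leq j<d),\]
where $\mu_j$ is the supremum of $\mu(V)$ over all $\Omega$ and all $j$-dimensional subvarieties $V\subset X_\Omega$ meeting the smooth locus. In particular, $\mu_1\leq\dots\leq\mu_{d-1}\leq\mu(X)$.
\end{cor}

\begin{proof}
For the first claim, apply Lemma \ref{cut} to the local ring of a generic section of dimension $j+1$ along one of dimension $j$. For the second, $\mu_j(eL)\leq\mu_j$ by definition, and Lemma \ref{witness} gives $\mu_j(eL)\geq\mu(V)$ for each $V$ and all $e\gg0$.
\end{proof}

\section{Divisors defined by forms}\label{secforms}

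We now construct split divisors by substituting sections into a form. Call a homogeneous polynomial $\Phi\in K[y_1,\dots,y_r]$ a \emph{splitting form} if it is irreducible over $K$, has no nontrivial zero in $K^r$, and the function field of the affine hypersurface $\Phi=0$ is split.

\begin{prop}\label{forms}
Let $E$ be a direct sum of very ample line bundles on $X$, and let $\Psi$ be a form of degree $n$ on $E$ with values in a line bundle $M$. Assume that $\Psi$ is a splitting form at the generic point of $X$ and does not vanish identically over any prime divisor. Then $\dim\Spl(M)\geq h^0(X,E)-1$.
\end{prop}

\begin{proof}
Regard $S=H^0(X,E)$ as an affine space. Since $\Psi(s)\neq0$ for every $k$-point $s\neq0$, the map $s\mapsto\Psi(s)$ induces a finite morphism $\PP(S)\to|M|$. By Corollary \ref{invariance}, it suffices to show that the divisor $D$ of $\Psi(s)$, for the generic point $s$ of $S$, is geometrically integral with split function field.

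Let $Q$ be the zero scheme of $\Psi$ in the total space of $E$. It is a Cartier divisor on a normal variety, all its components dominate $X$, and its generic fibre is integral. Hence $Q$ is integral. Put
\[I=\{(x,s)\in X\times S\mid s(x)\in Q\}.\]
This is a bundle of affine spaces over $Q$, so it is integral, and $D$ is the generic fibre of $I\to S$. The function field of $D$ contains that of $Q$ and is therefore split.

The sections of $E$ take arbitrary values at two distinct points. So the open subset $x\neq x'$ of $I\times_SI$ is a bundle of affine spaces over an open subset of $Q\times Q$, and is irreducible. Thus the complement of the diagonal in $D\times_{k(S)}D$ is irreducible. It is also dense, because $\dim D=d-1\geq1$. It follows that $D$ is geometrically irreducible: otherwise the Galois group would have at least two orbits on ordered pairs of geometric components.

Finally, choose a smooth closed point $y\in Q$ over a smooth point $x\in X$. By very ampleness, every complement of the vertical subspace of $T_yE$ is the tangent space to the graph of a section through $y$. These complements span $T_yE$, so some graph is transversal to $Q$ at $y$. Hence $I\to S$ is smooth at some point, and $D$ is generically smooth. Over the algebraic closure of $k(S)$, the divisor $D$ is thus an irreducible, generically reduced Cartier divisor on a normal variety. It is therefore integral.
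\end{proof}

\begin{cor}\label{lower}
If there is a splitting form of degree $n$ in $r$ variables, then
\[\liminf_{a\to\infty}\frac{\dim\Spl(naL)}{\dim|naL|}\geq\frac{r}{n^d}.\]
\end{cor}

\begin{proof}
Scale the form $\Phi$ so that the coefficient of $y_1^n$ is $1$. Choose $c\geq1$ and $0\neq g\in H^0(X,cL)$ such that the product of $g$ with each coefficient of $\Phi$ is regular. Then $\Psi=\Phi(y_1,gy_2,\dots,gy_r)$ is a form on $aL\oplus((a-c)L)^{\oplus(r-1)}$ with values in $naL$. It is monic in $y_1$, so Proposition \ref{forms} applies for $a\gg0$. Now use $h^0(X,aL)\sim a^dL^d/d!$.
\end{proof}

\begin{ex}\label{sharp}
We show that Theorem \ref{main1} is sharp. Let $X=\PP^d$ and $A=\OO(1)$, with affine coordinates $x_1,\dots,x_d$. Fix a prime $\ell$ and an integer $1\leq i<d$. Let $Y$ be the closure of the family of projective hypersurfaces over $\mathbb A^d$ defined by
\[\Phi=\sum_{J\in\{0,\dots,\ell-1\}^i}x^Jy_J^\ell,\qquad x^J=x_1^{J_1}\cdots x_i^{J_i}.\]
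For $j\geq i$, this form has no nontrivial zero over an extension of $k(x_1,\dots,x_j)$ of degree less than $\ell$. Indeed, an extension of the lexicographic valuation to such a field has ramification index prime to $\ell$, so the nonzero terms of $\Phi$ have distinct values. In particular $\Phi$ is irreducible over $K$, as a proper factor would have such a zero. So $\Phi$ is a splitting form.

Applying Lemma \ref{witness} to the subspace $x_{i+1}=\dots=x_d=0$, and then Corollary \ref{mu}, we get $\mu_j(A)\geq\ell$ for $j\geq i$. Theorem \ref{bound} gives
\begin{equation}\label{exact}
\dim\Spl(\OO(m))+1\leq\#\bigl\{u\in\N^d\ \big|\ |u|\leq m,\ \ell\text{ divides }u_{i+1},\dots,u_d\bigr\}.
\end{equation}
Let $m\geq\ell+i(\ell-1)$ and put $b_J=\lfloor(m-|J|)/\ell\rfloor\geq1$. The homogenized form $\sum_Jx_0^{m-|J|-\ell b_J}x^Jy_J^\ell$ on $E=\bigoplus_J\OO(b_J)$ has a power of $x_0$ and a power of $x_1$ among its coefficients, so Proposition \ref{forms} applies. Writing $u=(J,0)+\ell w$, we see that $h^0(E)$ is the right-hand side of \eqref{exact}. Hence equality holds in \eqref{exact}, and in Theorem \ref{main1}.
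\end{ex}

\section{Asymptotics of the density}\label{secasy}

\subsection{The upper bound}

\begin{theo}\label{density}
Every splitting condition satisfies $\dens\leq(\mu_1\cdots\mu_{d-1})^{-1}$.
\end{theo}

\begin{proof}
Apply Theorem \ref{bound} with $A=eL$ and $M=mL$, so that $\delta=e^dL^d$ and $t=me^{d-1}L^d$. Counting lattice points in a simplex, we find for fixed $e$
\[\dim\Spl(mL)\leq N_d(t)=\frac{L^d}{\mu_1(eL)\cdots\mu_{d-1}(eL)}\cdot\frac{m^d}{d!}+O(m^{d-1}).\]
Divide by $\dim|mL|$, let $m\to\infty$, and then let $e\to\infty$ using Corollary \ref{mu}.
\end{proof}

We will combine this with the following theorem.

\begin{theo}[{\cite[Theorem 1.3]{GHMS05}}]\label{ghms}
Let $B$ be a normal quasiprojective complex variety and let $b\geq1$. There is a projective embedding of $B$ with the following property. If a proper morphism from a variety to $B$ has relative dimension at most $b$ and no pseudosection, then it has no section over a very general linear curve section of $B$.
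\end{theo}

\begin{cor}\label{gap}
If some subvariety of dimension $j\geq1$ meets the smooth locus and does not split, then $\dens\leq2^{j-d}$. In particular:
\begin{enumerate}[(a)]
\item either every prime divisor splits, or $\dens\leq1/2$;
\item if $k=\CC$ and $Y\to X$ is proper without a pseudosection, then $\dens(Y)\leq2^{1-d}$.
\end{enumerate}
\end{cor}

\begin{proof}
By Corollary \ref{mu}, the numbers $\mu_j,\dots,\mu_{d-1}$ are at least $2$. Since $X$ is normal, every prime divisor meets the smooth locus, which gives (a). For (b), apply Theorem \ref{ghms} to the components of $Y$ over a small smooth open subset of $X$. This produces a curve that does not split.
\end{proof}

\subsection{Exact densities}

Only finitely many prime divisors lie outside a given dense open subset of $X$. So $\dens(Y)$ depends only on $Y_K$, and we may choose convenient models below.

\begin{prop}\label{covers}
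If $Y_K=\Spec K'$ with $K'|K$ separable of degree $n$, then $\dens(Y)=n^{1-d}$. This value is attained as a limit along the multiples of $n$.
\end{prop}

\begin{proof}
Over a dense smooth open subset of $X$, the scheme $Y$ is integral and finite \'etale of degree $n$. By Bertini's theorem, it stays integral over a generic curve section. Thus $\mu_1\geq n$, and Theorem \ref{density} gives the upper bound.

The norm form of $K'|K$ has degree $n$, has $n$ variables, and has no nontrivial zero. Over $\overline K$ it is a product of $n$ pairwise non-proportional linear forms, which are permuted transitively by the Galois group. So it is irreducible over $K$, and its zero locus is birational to a hyperplane over $K'$. It is thus a splitting form, and Corollary \ref{lower} gives the lower bound.
\end{proof}

\begin{prop}\label{brauer}
If $k=\CC$ and $Y_K$ is a Severi--Brauer variety with class $\alpha$, then $\ind(\alpha)^{2-d}\leq\dens(Y)\leq\per(\alpha)^{2-d}$.
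\end{prop}

\begin{proof}
Let $\Delta$ be the division algebra of class $\alpha$, of degree $n=\ind(\alpha)$. Its reduced norm is a form of degree $n$ in $n^2$ variables without nontrivial zeros. Over $\overline K$ it becomes the determinant, so it is irreducible and its generic zero has rank $n-1$. The right annihilator of this generic zero is a right ideal of dimension $n$, so the function field of $\Nrd=0$ splits $\Delta$. Corollary \ref{lower} gives the lower bound.

The upper bound is trivial for $d=2$, so let $d\geq3$. By Theorem \ref{density} and Corollary \ref{mu}, it suffices to find a surface, meeting a prescribed dense open subset of $X$, on which $\alpha$ keeps its period. Thus we must show that the finitely many classes $\beta=(\per(\alpha)/\ell)\alpha$, for primes $\ell\mid\per(\alpha)$, stay nonzero.

Let $\tilde X$ be a smooth projective model of $X$. Cut it down to a smooth threefold by general very ample divisors, and let $S$ be a very general surface of large degree in this threefold. Then $\Pic(\tilde X)\to\Pic(S)$ is bijective. This follows from the Grothendieck--Lefschetz theorem and from the Noether--Lefschetz theorem of \cite{RS09}: restriction from a smooth complex projective threefold to a very general member of a very ample system is bijective on Picard groups if the adjoint bundle is globally generated. We use the standard facts on residues and purity from \cite[Chapter 3]{CTS21}.

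Suppose first that $\beta$ has a nonzero residue $\chi\in H^1(\CC(P),\Z/\ell)$ along a prime divisor $P\subset\tilde X$. The surface $S$ meets $P$ generically transversally in an irreducible curve, on which $\chi$ stays nontrivial by Bertini's theorem. This restriction of $\chi$ is a residue of $\beta|_S$, so $\beta|_S\neq0$.

Otherwise $\beta\in\Br(\tilde X)$ by purity. Lift it to $b\in H^2(\tilde X,\Z/\ell(1))$ by the Kummer sequence. If $\beta$ vanishes in $\Br(\CC(S))$, it vanishes in $\Br(S)$, so $b|_S$ is the class of a line bundle. This line bundle extends to $\tilde X$. By the weak Lefschetz theorem, restriction to $S$ is injective on $H^2(\tilde X,\Z/\ell(1))$. Hence $b$ is the class of a line bundle and $\beta=0$, a contradiction.
\end{proof}

\begin{prop}\label{pfister}
Let $\ch k\neq2$ and $1\leq i<d$, and let $Y_K$ be the quadric of the Pfister form $q=\langle1,-a_1\rangle\otimes\dots\otimes\langle1,-a_i\rangle$. Let $U\subset X$ be the open set where $X$ is smooth and $a_1,\dots,a_i$ are units. If $q$ is anisotropic over the function field of an $i$-dimensional subvariety of some $U_\Omega$, then $\dens(Y)=2^{i-d}$.
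\end{prop}

\begin{proof}
Take for $Y$ a closure of the quadric bundle over $U$. Corollary \ref{gap} gives the upper bound. By Corollary \ref{mu}, $q$ is anisotropic over $K$. It is thus a splitting form of degree $2$ in $2^i$ variables, and Corollary \ref{lower} applies.
\end{proof}

The hypothesis holds, for example, if $a_1,\dots,a_i$ extend to local coordinates $a_1,\dots,a_d$ at a smooth point. One takes the subvariety $a_{i+1}=\dots=a_d=0$ through that point and argues as in Example \ref{sharp}.

\begin{prop}\label{curves}
Let $k=\CC$, and let $Y_K$ be a smooth geometrically connected curve whose closed points have least degree $n$. Assume that for $0<b<n$, every $K$-point of the Picard scheme $\Pic^b_{Y_K/K}$ comes from a divisor on $Y_K$. Then $\dens(Y)=n^{1-d}$.
\end{prop}

\begin{proof}
The lower bound follows from Proposition \ref{covers}, applied to a closed point of degree $n$.

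Choose a dense smooth open set $U\subset X$ over which $Y$ is smooth and projective. For $0<b<n$, the relative symmetric power $\Sym^b_UY$ has no pseudosection. Indeed, the Abel map would contract its general fibres, since abelian varieties contain no rational curves. We would get a $K$-point of $\Pic^b_{Y_K/K}$ that is effective over $\overline K$. By assumption, it would come from an effective divisor of degree $b$ on $Y_K$, contrary to the choice of $n$.

By Theorem \ref{ghms}, there is a smooth curve $V\subset U$ over which none of these symmetric powers has a section. Hence $\mu_1\geq\mu(V)\geq n$, and Theorem \ref{density} gives the upper bound.
\end{proof}

This applies in particular to curves of genus one whose period equals their index.

\section{Modifications and Applications}\label{secapp}

\subsection{Decomposition groups}

Let $Z\to X$ be a finite branched Galois cover of normal varieties with group $G$. For a subgroup $H$, let $\Dec_H(M)$ be the set of $\tau\in|M|$ such that $D_\tau$ is integral, is unramified in $Z$, and has $H$ as one of its decomposition groups. Assuming an equivariant resolution of $Z$, the following density was computed in \cite[Theorem 1]{Hol10}.

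\begin{cor}
In any characteristic,
\[\limsup_{m\to\infty}\frac{\dim\Dec_H(mL)}{\dim|mL|}=(G:H)^{1-d},\]
and this is a limit along the multiples of $(G:H)$.
\end{cor}

\begin{proof}
An unramified prime divisor splits in $Z/H$ if and only if one of its decomposition groups is contained in $H$. Up to finitely many divisors, $\Dec_H$ therefore consists of the divisors that split in $Z/H$ but in no $Z/H'$ with $H'\subsetneq H$. By Proposition \ref{covers}, each of the sets removed has strictly smaller density.
\end{proof}

\subsection{Galois cohomology}

\begin{cor}
Let $U\subset X$ be dense, open and smooth, let $\ell\neq\ch k$ be prime, and let $\alpha\in H^i(U,\Z/\ell)$. Assume that $\alpha$ is nonzero in the function field of a subvariety of $U$ of dimension $j\geq1$. Then the prime divisors in whose function field $\alpha$ vanishes have density at most $\ell^{j-d}$.
\end{cor}

\begin{proof}
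Use Example \ref{conditions}(b). An extension of degree prime to $\ell$ is injective on cohomology, so $\mu_j\geq\ell$ if $j<d$. Now apply Theorem \ref{density} and Corollary \ref{mu}.
\end{proof}

\subsection{Tensor products of symbol algebras}

When period and index differ, Proposition \ref{brauer} leaves a gap. We close it for the standard examples by counting leading exponents, in the manner of Okounkov \cite{Oko96}.

\begin{prop}\label{tensor}
Let $X=\PP^d_\CC$, let $p\geq2$ and $2\leq2q\leq d$, and let $\Delta$ be the tensor product of the symbol algebras $(x_1,x_2)_p,\dots,(x_{2q-1},x_{2q})_p$. Put $n=p^q$. Then the prime divisors that split $\Delta$ have density $n^{2-d}$.
\end{prop}

\begin{proof}
Let $\zeta$ be the primitive $p$th root of unity defining the symbols. Let $R$ be the algebra generated by $\xi_1,\dots,\xi_d$, with $\xi_{2i-1}\xi_{2i}=\zeta\xi_{2i}\xi_{2i-1}$ for $i\leq q$ and all other pairs commuting. Put $x_i=\xi_i^p$ for $i\leq2q$ and $x_i=\xi_i$ otherwise. Then $R$ is a domain, free of rank $n^2$ over $\CC[x]$, and $\Delta$ is its division ring of fractions. The lower bound now follows from Proposition \ref{brauer}.

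The lexicographically least exponent defines a valuation $\nu$ on $\Delta$ with value group $\Gamma=(\frac1p\Z)^{2q}\times\Z^{d-2q}$, normalized so that the $\nu(x_i)$ form the standard basis. We have $\nu(\Nrd z)=n\nu(z)$ (\cite[Chapter 1]{TW15}). The subgroup $n\Gamma$ has index $n^{d-2}$ in $\Z^d$.

Let $\tau\in\Spl(\OO(m))$ have closure $T$ of positive dimension. Put $\Omega=\overline{\kappa(\tau)}$, and let $f\in\Omega[x]$ be an equation of $D_\tau$. Choose a nonzero finitely generated $R_\Omega$-submodule $P$ of the simple module of the matrix algebra $R_\Omega\otimes_{\Omega[x]}\Omega(D_\tau)$. As an $\Omega[x]$-module, $P$ is supported on $f=0$ and has generic length $n$ there. Since $R_\Omega$ is an iterated skew polynomial ring, $P$ has a finite free resolution (\cite[Chapters 7 and 12]{MR87}). Over the division ring $\Delta_\Omega$ of fractions of $R_\Omega$ this complex is exact, so it has a determinant in $K_1(\Delta_\Omega)$, represented by some $z\in\Delta_\Omega^\times$. Its determinant as a complex of $\Omega[x]$-modules is $\pm\Nrd(z)^n$, and is also a constant multiple of $f^{\pm n}$. Thus $f$ is a constant multiple of $\Nrd(z^{\pm1})$. Clearing denominators,
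\[g^nf=c\cdot\Nrd(\lambda)\qquad\text{with }0\neq g\in\Omega[x],\ 0\neq\lambda\in R_\Omega,\ c\in\Omega^\times.\]

Let $f_0$ represent a closed point of $T$. Choose a valuation of $\Omega|\CC$ with residue field $\CC$ that is centred at this point. Scale $f$, $g$ and $\lambda$ so that they have integral coefficients and nonzero reductions $f_0$, $g_0$ and $\lambda_0$. Since $\Nrd(\lambda_0)\neq0$, the constant $c$ is then a unit. Reducing the equation gives $\nu(f_0)=n\nu(\lambda_0)-n\nu(g_0)\in n\Gamma$.

So the coefficients of the monomials $x^u$ with $u\in n\Gamma\cap\N^d$ and $|u|\leq m$ have no common zero on $T$. Hence $\dim T$ is less than the number of these monomials, which is $n^{2-d}m^d/d!+O(m^{d-1})$.
\end{proof}

\begin{rem}
Here $\mu_1=1$ by Tsen's theorem, $\mu_2\leq p$ because period and index agree on surfaces (\cite{dJ04}), and $\mu_j\leq n$ for all $j$. For $q\geq2$, the inequality of Theorem \ref{density} is therefore strict. We do not know whether the density equals $\ind(\alpha)^{2-d}$ for every Brauer class $\alpha$.
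\end{rem}

\subsection{A theorem of Bauer type}\label{secbauer}

The theorem of Bauer and Schmidt (see \cite[Theorem 3]{Hol10}) detects maps between finite covers by their split divisors. In the following version the target may have fibres of any dimension, and a density condition suffices.

\begin{theo}
Let $k=\CC$, let $f:X'\to X$ be a finite cover of normal varieties of degree $n$, and let $Y\to X$ be proper. If the prime divisors that split in both $X'$ and $Y$ have density greater than $(2n)^{1-d}$, then $Y\times_XX'\to X'$ has a pseudosection.

In particular, suppose that the geometric generic fibre of $Y$ contains no rational curve, and that all but finitely many prime divisors that split in $X'$ split in $Y$. Then $f$ factors through a rational map $X'\dashrightarrow Y$.
\end{theo}

\begin{proof}
Let $U'\subset X'$ be the preimage of a small smooth open set over which $f$ is \'etale. If there is no pseudosection, Theorem \ref{ghms} gives a curve in $U'$ that does not split in $Y$. By Lemma \ref{witness}, for $A=eL$ with $e\gg0$, the preimage $W'\subset U'_\Omega$ of a generic curve section $W$ is integral and does not split in $Y$ either. An extension of $\Omega(W)$ that is split for $X'\times_XY$ must therefore contain $\Omega(W')$ properly, so it has degree at least $2n$. Hence $\mu_1\geq2n$ for $X'\times_XY$, and Theorem \ref{density} contradicts the hypothesis.

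In the special case, the density is $n^{1-d}$ by Proposition \ref{covers} and Remark \ref{uncountable}, and every pseudosection is a rational section.
\end{proof}

\begin{thebibliography}{GHMS05}

\bibitem[CTS21]{CTS21} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[dJ04]{dJ04} A. J. de Jong, \emph{The period-index problem for the Brauer group of an algebraic surface}, Duke Math. J. 123 (2004), 71--94.

\bibitem[EH92]{EH92} D. Eisenbud and J. Harris, \emph{The dimension of the Chow variety of curves}, Compositio Math. 83 (1992), 291--310.

\bibitem[Ful98]{Ful98} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GHMS05]{GHMS05} T. Graber, J. Harris, B. Mazur and J. Starr, \emph{Rational connectivity and sections of families over curves}, Ann. Sci. \'Ecole Norm. Sup. (4) 38 (2005), 671--692. Numbering as in arXiv:math/0210225.

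\bibitem[Hol10]{Hol10} A. Holschbach, \emph{A Chebotarev-type density theorem for divisors on algebraic varieties}, arXiv:1006.2340.

\bibitem[Jou83]{Jou83} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Birkh\"auser, 1983.

\bibitem[Lan52]{Lan52} S. Lang, \emph{On quasi algebraic closure}, Ann. of Math. (2) 55 (1952), 373--390.

\bibitem[Leh17]{Leh17} B. Lehmann, \emph{Asymptotic behavior of the dimension of the Chow variety}, Adv. Math. 308 (2017); arXiv:1309.0880.

\bibitem[MR87]{MR87} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, Wiley, 1987.

\bibitem[Oko96]{Oko96} A. Okounkov, \emph{Brunn--Minkowski inequality for multiplicities}, Invent. Math. 125 (1996), 405--411.

\bibitem[RS09]{RS09} G. V. Ravindra and V. Srinivas, \emph{The Noether--Lefschetz theorem for the divisor class group}, J. Algebra 322 (2009), 3373--3391.

\bibitem[Ser97]{Ser97} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

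\bibitem[TW15]{TW15} J.-P. Tignol and A. R. Wadsworth, \emph{Value functions on simple algebras, and associated graded rings}, Springer, 2015.

\end{thebibliography}

\end{document}
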